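# Distance labeling of circular-arc graphs and cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *distance labeling* gives each vertex of a graph a string of bits, so that the distance between two vertices can be computed from their two strings alone. For circular-arc graphs with $n$ vertices, the shortest known labels have $6\log n+O(\log\log n)$ bits. The best known lower bound, $3\log n-O(\log\log n)$, is inherited from interval graphs. We prove that the optimal length lies between $\frac{10}{3}\log n-O(\log\log n)$ and $\frac72\log n-\Omega(\sqrt{\log n})$. For proper and for unit circular-arc graphs, the corresponding constants are $\frac73$ and $\frac52$. In particular, each of these classes needs longer labels than its interval counterpart, already in the leading term.

The upper bounds follow from a reduction to cycles. We show that the cycles of length at most $n$ can be labeled with $n^{3/2}/2^{\Omega(\sqrt{\log n})}$ distinct labels. This disproves the conjecture of Shur and Rubinchik that the optimal number is $n^{3/2}/\sqrt6+O(n)$.

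## 1 Introduction

The leading term of the optimal length of a distance label is now known for proper interval graphs [2], interval graphs [6], and permutation graphs [4]. Circular-arc graphs have been studied alongside interval graphs throughout this line of work, but their known upper and lower bounds differ by a factor of two. The known schemes open the circle and give each vertex two labels of an interval graph.

In this article we show that the second label is unnecessary. Apart from a constant number of bits, the whole price of closing the line into a circle is the price of sharing one integer, the length of the circle, among the vertices. We bound this price from both sides.

### 1.1 Statement of the problem

A *circular-arc (CA) model* $\mathbf M$ is a finite family of closed arcs of a circle, where no arc is the whole circle and no two arcs have a common extreme. The model is *proper* (PCA) if no arc contains another, *unit* (UCA) if all arcs have the same length, and *covering* if the arcs cover the circle. We write $G(\mathbf M)$ for its intersection graph, and we identify vertices with arcs. The graphs of these models are the CA, PCA, and UCA graphs. A PCA model also defines a digraph $D(\mathbf M)$, with an edge $u\to v$ whenever $v\ne u$ begins inside $u$.

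A *distance labeling* for a class of graphs or digraphs consists of an encoder and a decoder. The encoder receives a member of the class with at most $n$ vertices and assigns a label to each vertex. The decoder receives two labels assigned in the same member and returns the distance from the first vertex to the second. It knows $n$, but nothing else about the graph. If $M$ distinct labels are used over the whole class, then the *length* of the labeling is $\lceil\log M\rceil$. All logarithms are binary. The problem is to minimize the length.

### 1.2 Motivation for the problem

Soulignac and Terlisky [10] study *multiplicative* UCA models. In such a model, a distance in $D(\mathbf M)$ is obtained by dividing the separation of two beginning points by a fixed length. They observe that every proper interval model is equivalent to a multiplicative one, and that the resulting beginning points are essentially the optimal labels of Gavoille and Paul [2]. They then characterize the PCA models that have a multiplicative equivalent. Not all PCA models do.

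This raises the question of how short the labels can be on a circle, with or without a multiplicative model. It is also natural to ask whether one loses anything by first computing the two distances in $D(\mathbf M)$ and then taking their minimum.

### 1.3 Brief history of the problems

We refer to [3] for distance labeling in general. Katz, Katz, and Peleg [7] labeled interval graphs with $O(\log^2n)$ bits. Gavoille and Paul [2] obtained $5\log n+O(1)$ bits for interval graphs, $2\log n+O(1)$ for proper interval graphs, and $10\log n+O(1)$ for CA graphs. Their reduction from the circle to the line doubles the length, so it gives about $4\log n$ bits for PCA graphs. They also proved lower bounds of $3\log n-O(\log\log n)$ for interval graphs and $2\log n-O(\log\log n)$ for proper interval graphs. He and Wu [6] matched the leading term for interval graphs, and deduced a scheme with $6\log n+2\log\log n+O(1)$ bits for CA graphs. To our knowledge, no better bounds were known for CA or PCA graphs.

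The problem is open even for cycles. Let $\lambda(n)$ be the least number of distinct labels in a distance labeling of the cycles of length at most $n$. It is known that $\lambda(n)=\Omega(n^{4/3})$ and $\lambda(n)=O(n^{3/2})$; see Korman, Peleg, and Rodeh [8] and Shur and Rubinchik [11]. The latter authors gave a labeling with $n^{3/2}/\sqrt6+O(n)$ labels, computed $\lambda(n)$ for $n\le17$, and conjectured that $\lambda(n)=n^{3/2}/\sqrt6+O(n)$.

### 1.4 Our contributions

The table lists the coefficients of $\log n$ in the bounds on the length. The new bounds are Theorems 3 and 4.

| Class | Previous lower | New lower | New upper | Previous upper |
|---|---|---|---|---|
| CA graphs | $3$ | $10/3$ | $7/2$ | $6$ |
| PCA and UCA graphs | $2$ | $7/3$ | $5/2$ | $4$ |

In Section 3 we express the distances of a covering model as distances in a cycle plus small corrections. The main observation is that a long circle has a point covered by few arcs. The extra information needed to cross this point therefore shrinks at the same rate as the information needed to locate a vertex grows.

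In Section 4 we prove that $\lambda(n)=O(n^{3/2}2^{-\sqrt{\log n}/6})$ (Theorem 2). Thus the conjecture of Shur and Rubinchik fails even in its order of magnitude. Section 5 combines Sections 3 and 4 to obtain the upper bounds, and Section 6 proves the lower bounds.

The two sets of bounds also answer the second question of Section 1.2. Labels that give the distances in $D(\mathbf M)$ need $\frac52\log n-O(\log\log n)$ bits, even for UCA models, whereas $\frac52\log n-\Omega(\sqrt{\log n})$ bits suffice for $G(\mathbf M)$. We do not determine the optimal leading constants: a gap of $\frac16\log n$ remains in each row of the table.

Several ingredients are borrowed.

- Lemma 3 is a version of the layers and ordering of [2], and of the multiplicative models of [10, Theorem 2]. Unrolling the circle is also used in both articles.
- The labeling of Section 4 starts from the folklore scheme described in [11], which splits the digits of the length between two halves of the cycle. It uses evaluations of lines as in secret sharing [9] and conditional disclosure [5], and the standard reduction of a comparison to equality tests on prefixes.
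- The lower bound combines the idea in [2] of placing about $\log n$ dense pieces along a path with the triangle argument for cycles [8, 11].

## 2 Preliminaries

For a positive integer $k$ we write $\langle k\rangle=\{0,\dots,k-1\}$. For a statement $S$, the value $[S]$ is $1$ if $S$ holds and $0$ otherwise. In Section 6, $H$ denotes Shannon entropy. We use only the chain rule, subadditivity, and the fact that conditioning does not increase entropy [1].

We need slightly more from the labels of a cycle than its distances. Number the vertices of a cycle of length $c$ consecutively by $\langle c\rangle$. Vertices $i\le j$ split the cycle into paths of lengths
$$a=j-i\qquad\text{and}\qquad b=c-a.$$
A *two-way labeling up to $m$* assigns a label to every pair $(c,i)$ with $1\le c\le m$ and $i\in\langle c\rangle$. Given the labels of $(c,i)$ and $(c,j)$, in either order, its decoder must do the following.

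1. Decide whether $i<j$, $i=j$, or $i>j$.
2. With the vertices named so that $i\le j$, report $a$ whenever $a\le b+2$, and report $b$ whenever $b\le a+2$.

The decoder may also report $a$ or $b$ when it is not required to. Every reported value is correct, and the decoder says which of the two it is. The smallest reported value is the distance in the cycle. Hence, if $\Lambda(m)$ is the least number of labels in a two-way labeling up to $m$, then $\lambda(m)\le\Lambda(m)$.

## 3 The heights of an unrolled model

Throughout this section, $\mathbf M$ is a covering model with $n$ arcs on the circle $\mathbb R/\mathbb Z$. We *unroll* $\mathbf M$ onto the real line, where each arc has *copies* $[s+i,t+i]$, $i\in\mathbb Z$. Let $X$ be the set of extremes of all the copies, and define
$$F(x)=\max\{t\mid [s,t]\text{ is a copy and }s\le x\},\qquad \rho(x,y)=\min\{k\ge0\mid F^k(x)\ge y\}.$$
The function $F$ is nondecreasing and satisfies $F(x+1)=F(x)+1$. Since $\mathbf M$ is covering, $x<F(x)<x+1$, and $F(x)$ is the ending point of a copy that contains $x$.

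We first choose where to cut the circle.

**Lemma 1.** *The point $0$ can be placed at the ending point of an arc so that $\omega=\rho(0,1)$ is at most $n$, and at most $4n/\omega$ copies contain $0$.*

*Proof.* Take an ending point $x_0$, and let $\omega_0=\rho(x_0,x_0+1)$ and $x_i=F^i(x_0)$. The points $x_i$, $i\in\langle\omega_0\rangle$, are distinct ending points in $[x_0,x_0+1)$. Thus $\omega_0\le n$.

A copy that contains $x_i$ ends no later than $x_{i+1}$, so every copy contains at most two of these points. At most $2n$ copies meet $[x_0,x_0+1)$. Consequently, some $x_i$ with $i\in\langle\omega_0\rangle$ belongs to at most $4n/\omega_0$ copies. Move $0$ to this point. Since $F^{\omega_0}(x_i)=F^i(F^{\omega_0}(x_0))\ge x_i+1$, we have $\omega\le\omega_0$. ∎

Fix $0$ and $\omega$ as in Lemma 1. For an arc $v$, let $[s_v,t_v]$ be its copy with $0<s_v<1$. For $u\ne v$, the *clockwise distance* from $u$ to $v$ is
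$$\vec d(u,v)=\begin{cases}1+\rho(t_u,s_v)&\text{if }s_u<s_v,\\ 1+\rho(t_u,s_v+1)&\text{otherwise.}\end{cases}$$
The next lemma is the usual description of shortest paths by greedy steps.

**Lemma 2.** *The distance between $u\ne v$ in $G(\mathbf M)$ is $\min\{\vec d(u,v),\vec d(v,u)\}$. If $\mathbf M$ is proper, then $F(s_u)=t_u$, and $\vec d(u,v)$ is the distance from $u$ to $v$ in $D(\mathbf M)$.*

*Proof.* Consider the intersection graph of the copies, and fix a copy $I=[s,t]$. By induction on $k$, the union of the copies at distance at most $k$ from $I$ is an interval that contains $I$ and ends at $F^k(t)$. Hence a copy that begins at $s'>s$ is at distance $1+\rho(t,s')$ from $I$.

The walks of $G(\mathbf M)$ are the projections of the walks among copies. So the distance between $u$ and $v$ is the least distance between a copy of $u$ and a copy of $v$. Because $\rho$ is nondecreasing in its second argument, this minimum is attained by a copy of one arc and the next copy of the other. This proves the first statement.

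If $\mathbf M$ is proper, the copies end in the same order as they begin, so $F(s_u)=t_u$. By induction, the copies reached from $[s_u,t_u]$ by at most $k$ directed edges are those that begin in $[s_u,F^k(s_u)]$. The distance in $D(\mathbf M)$ is therefore $\rho(s_u,y)=1+\rho(t_u,y)$, where $y$ is the first beginning point of a copy of $v$ after $s_u$. ∎

Although a model need not be multiplicative on the circle, the line can always be rescaled so that greedy steps have length one.

**Lemma 3.** *There is a strictly increasing function $h\colon X\to\mathbb R$ with $h(0)=0$ such that, for all $x,y\in X$,*
$$\rho(x,y)=\max\{0,\lceil h(y)-h(x)\rceil\}\qquad\text{and}\qquad h(F(x))<h(x)+1.$$

*Proof.* Let $\varepsilon>0$ be smaller than every gap between points of $X$. The function $F$ is nondecreasing, maps $X$ into $X$, and takes each value at finitely many points of $X$. We can therefore choose nondegenerate closed intervals $J_x\subset(F(x),F(x)+\varepsilon)$, $x\in X$, so that $J_x$ lies strictly to the left of $J_y$ whenever $x<y$.

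Let $\Phi$ map each $[x,x+\varepsilon]$ linearly and increasingly onto $J_x$, and extend $\Phi$ linearly over the remaining gaps. Then $\Phi$ is an increasing homeomorphism of $\mathbb R$. If $r\in\mathbb R$ and $x$ is the last point of $X$ with $x\le r$, then $\Phi(r)\ge\Phi(x)>F(x)>r$. Thus $\Phi$ has no fixed points, and the intervals $[\Phi^k(0),\Phi^{k+1}(0))$, $k\in\mathbb Z$, partition the line.

Let $h$ map $[0,\Phi(0))$ linearly onto $[0,1)$, and extend it by the rule $h(\Phi(r))=h(r)+1$. This function is strictly increasing. By induction, $F^k(x)\le\Phi^k(x)\le F^k(x)+\varepsilon$ for $x\in X$ and $k\ge0$. Hence, for $y\in X$,
$$F^k(x)\ge y\iff\Phi^k(x)\ge y\iff h(x)+k\ge h(y).$$
This gives the formula for $\rho$. The inequality follows from $F(x)<\Phi(x)$. ∎

We call $h(x)$ the *height* of $x$. The *level* of $x$ is $\ell(x)=\lceil h(x)\rceil$, and its *phase* is $\varphi(x)=h(x)-\ell(x)\in(-1,0]$. Then
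$$\lceil h(y)-h(x)\rceil=\ell(y)-\ell(x)+[\varphi(y)>\varphi(x)].\tag{1}$$
Note that $\ell(1)=\omega$ and $1\le\ell(s_v)=\rho(0,s_v)\le\omega$ for every arc $v$.

The phases of $s_v$ and $s_v+1$ can be unrelated, and storing both would be expensive. We replace $s_v+1$ by a point from a small set. Let $Z$ be the set of ending points of the copies that contain $1$. Then
$$F(1)\in Z\subseteq[1,F(1)]\qquad\text{and}\qquad|Z|\le4n/\omega.$$
The *gate* of $v$ is the least $z_v\in Z$ such that $F^{\ell(s_v)-1}(z_v)\ge s_v+1$. It exists because $F(1)$ satisfies this inequality.

**Lemma 4.** *For all arcs $u$ and $v$, $\ \rho(t_u,s_v+1)=\rho(t_u,z_v)+\ell(s_v)-1$.*

*Proof.* Let $i=\rho(t_u,1)$ and $z=F^i(t_u)$. The point $z\ge1$ ends a copy that begins before $1$, so $z\in Z$. Also, $\rho(t_u,y)=i+\rho(z,y)$ for every $y\ge1$. It thus suffices to prove the identity with $z$ in place of $t_u$.

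Put $k=\ell(s_v)=\rho(1,s_v+1)$. Since $1\le z\le F(1)$, the value $\rho(z,s_v+1)$ is either $k-1$ or $k$. By the definition of the gate and the monotonicity of $F$, it is $k-1$ exactly when $z\ge z_v$. In that case $\rho(z,z_v)=0$. Otherwise $\rho(z,z_v)=1$, because $F(z)\ge F(1)\ge z_v$. ∎

For each arc $v$ we define a point $p_v$ and two integers $\sigma_v,\tau_v$.

- If $\mathbf M$ is proper, then $p_v=s_v$ and $\sigma_v=1$.
- Otherwise, $p_v=t_v$ and $\sigma_v=\ell(t_v)-\ell(s_v)$.
- In both cases, $\tau_v=\ell(z_v)-\omega$.

Since $s_v<t_v\le F(s_v)$ and $1\le z_v\le F(1)$, Lemma 3 shows that $\sigma_v,\tau_v\in\{0,1\}$.

**Theorem 1.** *Let $u,v$ be arcs with $s_u<s_v$, and put $a=\ell(s_v)-\ell(s_u)$ and $b=\omega-a$. Then*
$$\vec d(u,v)=a+1-\sigma_u+[\varphi(s_v)>\varphi(p_u)],\qquad \vec d(v,u)=b+\tau_u-\sigma_v+[\varphi(z_u)>\varphi(p_v)].$$
*In particular, $a\le\vec d(u,v)\le a+2$ and $b-1\le\vec d(v,u)\le b+2$.*

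*Proof.* We claim that, for every arc $w$ and every $y\in X$ with $y>s_w$,
$$\rho(t_w,y)=\ell(y)-\ell(s_w)-\sigma_w+[\varphi(y)>\varphi(p_w)].\tag{2}$$
If $\mathbf M$ is proper, then $\rho(t_w,y)=\rho(s_w,y)-1$, and (2) follows from Lemma 3 and (1). Otherwise, $h(y)>h(s_w)>h(t_w)-1$. Hence $\rho(t_w,y)=\lceil h(y)-h(t_w)\rceil$, and (2) follows from (1).

The first formula is (2) with $w=u$ and $y=s_v$. For the second, Lemma 4 gives $\vec d(v,u)=\ell(s_u)+\rho(t_v,z_u)$, and we apply (2) with $w=v$ and $y=z_u$. ∎

## 4 A shorter labeling for cycles

In the folklore scheme, each half of a cycle of length $c$ stores half of the digits of $c$. Two vertices in opposite halves can then recover $c$, which is more than they usually need.

We write $c=kw+U+V$ and avoid storing the leading part $k$ in a field of its own. Two almost antipodal vertices will deduce $k$ from their coordinates. Any other pair in opposite halves needs only one of $U$ and $V$, depending on which way around is shorter. Such a pair will give up one digit of the number that it does not need, and will receive $k$ instead.

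### 4.1 Lines and addresses

Let $m$ be sufficiently large, and put $L=\lfloor\sqrt{\log m}/3\rfloor$ and $N=2^L$. By Bertrand's postulate, there is a prime $q$ with $8LN^2\le q\le16LN^2$.

A *line* is a polynomial of degree at most one over $\mathbb Z_q$. Say that a line with slope $\nu$ is *steep* if, for every integer $t$ with $0<|t|<2N$, the product $\nu t$ is not congruent to any integer in $(-N,N)$. Each such $t$ is invertible modulo $q$, and $t$ and $-t$ exclude the same slopes. So fewer than $4N^2$ slopes are excluded. The set $\mathcal P$ of steep lines therefore satisfies
$$|\mathcal P|^{2L}\ge q^{4L}\left(1-\tfrac1{2L}\right)^{2L}\ge q^{4L}/4.$$
Moreover, $\log(Nq^{4L})=8L^2+O(L\log L)\le\log m$.

Let $R$ be the least positive integer with $NR^2|\mathcal P|^{2L}>m$, and put $W=R|\mathcal P|^L$ and $w=W^2$. Then $R\ge2$, and so
$$m<Nw\le4m,\qquad Rq^{2L}\le2W\le4\sqrt{m/N}.\tag{3}$$

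Let $\xi_1\cdots\xi_L$ be the binary expansion of $\xi\in\langle N\rangle$, with the most significant bit first. Let $\pi_j(\xi)$ be three times the integer with expansion $\xi_1\cdots\xi_{j-1}$. For $1\le j\le L$ and $\xi,\eta\in\langle N\rangle$, define the *addresses*
$$\begin{aligned}\alpha_j(\xi)&=\pi_j(\xi)+1-\xi_j,&\beta_j(\eta)&=\pi_j(\eta)+2\eta_j,\\ \alpha_{L+j}(\xi)&=\pi_j(\xi)+\xi_j,&\beta_{L+j}(\eta)&=\pi_j(\eta)+2(1-\eta_j).\end{aligned}$$
All addresses belong to $\langle2N\rangle$. Let $J(\xi,\eta)$ be the set of indices $j\in\{1,\dots,2L\}$ with $\alpha_j(\xi)=\beta_j(\eta)$.

**Lemma 5.** *If $\xi=\eta$, then $J(\xi,\eta)$ is empty. Otherwise it has exactly one element, which is at most $L$ if and only if $\xi>\eta$.*

*Proof.* Modulo $3$, each $\alpha$ is $0$ or $1$, and each $\beta$ is $0$ or $2$. Thus, for $1\le j\le L$, we have $j\in J(\xi,\eta)$ exactly when the first difference between the expansions is $(\xi_j,\eta_j)=(1,0)$. Likewise, $L+j\in J(\xi,\eta)$ exactly when the first difference is $(\xi_j,\eta_j)=(0,1)$. ∎

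**Lemma 6.** *Let $P\in\mathcal P$, $k\in\langle N\rangle$, and $\alpha,\beta\in\langle2N\rangle$. The residue of $P(\beta)+k-P(\alpha)$ modulo $q$ belongs to $\langle N\rangle$ if and only if $\alpha=\beta$, and then it equals $k$.*

*Proof.* The case $\alpha=\beta$ is clear. Suppose that $\alpha\ne\beta$ and that the residue is $k'\in\langle N\rangle$. Then the slope of $P$ times $\beta-\alpha$ is congruent to $k'-k\in(-N,N)$, so $P$ is not steep. ∎

### 4.2 The labels

Fix a bijection between $\langle W\rangle$ and $\langle R\rangle\times\mathcal P^L$. By (3), every length $c\le m$ has a unique expression
$$c=kw+U+V,\qquad k\in\langle N\rangle,\quad U\in\langle W\rangle,\quad V/W\in\langle W\rangle.$$
Under the bijection, let $U$ correspond to $(r,P_1,\dots,P_L)$, and let $V/W$ correspond to $(r',P_{L+1},\dots,P_{2L})$.

A vertex $i\in\langle c\rangle$ is *upper* if $2i<c$, and then its *coordinate* is $2i$. Otherwise it is *lower*, and its coordinate is $2i-c$. The *block* of a vertex with coordinate $x$ is $\lfloor x/w\rfloor\in\langle N\rangle$. A vertex is *special* if its coordinate is within distance $1$ of $c$ or of a multiple of $w$. The other vertices are *ordinary*.

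Each label records which of the following three kinds it is. Values of lines are taken modulo $q$.

- A special vertex $i$ has the label $(c,i)$.
- An ordinary upper vertex with coordinate $x$ and block $\xi$ has the label
$$\Big(x,\ r,\ \big(P_j(\alpha_j(\xi))\big)_{j=1}^{2L}\Big).$$
- An ordinary lower vertex with coordinate $y$ and block $\eta$ has the label
$$\Big(\eta+k,\ (y\bmod w)+U-V,\ r',\ \big(P_j(\beta_j(\eta))+k\big)_{j=1}^{2L}\Big).$$

The first two fields of a lower label are integers in $\langle2N\rangle$ and $(-w,2w)$, respectively. Multiplying the first by $w$ and adding the second gives the *shifted coordinate*
$$\hat y=y+kw+U-V.$$
The shift depends only on $c$. In particular, different vertices of the same cycle have different labels.

**Lemma 7.** *These labels form a two-way labeling up to $m$.*

*Proof.* Consider two vertices of the same cycle.

**Case 1:** one vertex is special. The decoder reads $c$, recomputes all the labels of this cycle, and identifies both vertices.

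**Case 2:** both vertices are ordinary, and they are both upper or both lower. The difference of their coordinates, or of their shifted coordinates, gives their order and the value $2a$. Ordinary coordinates lie in $[2,c-2]$, so $2a\le c-4$. Hence $b\ge a+4$, and it suffices to report $a$.

**Case 3:** both vertices are ordinary, one is upper with coordinate $x$ and block $\xi$, and the other is lower with coordinate $y$ and block $\eta$. The upper vertex comes first. We have $b-a=x-y$, and
$$2a=c+y-x=2V+\hat y-x,\qquad 2b=c-y+x=2kw+2U-\hat y+x.\tag{4}$$

The decoder knows $x$, $\xi$, $\hat y$, $\eta+k$, $r$, and $r'$. For each $j$, it subtracts the $j$-th value in the upper label from the $j$-th value in the lower label. By Lemma 6, this reveals $J=J(\xi,\eta)$. If $J$ is nonempty, it also reveals $k$, and hence $\eta$. If $J$ is empty, then $\eta=\xi$ by Lemma 5, and $k$ is obtained from $\eta+k$.

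So the decoder always knows $k$, $\xi$, and $\eta$. For each $j\notin J$, it now has the values of $P_j$ at two known, distinct points of $\mathbb Z_q$, and it recovers $P_j$. There are three possibilities.

- If $\xi=\eta$, it recovers both $U$ and $V$, and it reports $a$ and $b$ by (4).
- If $\xi>\eta$, then $J\subseteq\{1,\dots,L\}$, so it recovers $V$ and reports $a$ by (4). Both vertices are ordinary and their blocks differ, so $b-a=x-y\ge4$. Thus $b$ is not required.
- If $\xi<\eta$, then $J\subseteq\{L+1,\dots,2L\}$, so it recovers $U$ and reports $b$ by (4). Here $a-b=y-x\ge4$, so $a$ is not required. ∎

**Theorem 2.** $\lambda(m)\le\Lambda(m)=O\big(m^{3/2}\,2^{-\sqrt{\log m}/6}\big)$.

*Proof.* We may assume that $m$ is large. Each cycle has $O(N)$ special vertices, so there are $O(Nm)$ special labels. There are at most $mRq^{2L}$ upper labels and at most $6NwRq^{2L}$ lower labels. By (3), the total is $O(Nm+m\sqrt{m/N})$. The bound follows because $N=\Theta(2^{\sqrt{\log m}/3})$. ∎

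## 5 A labeling for circular-arc graphs

In this section $\gamma=2$ for general models and $\gamma=1$ for proper models. Sums over $g$ range over the powers of two that are at most $2n$.

**Lemma 8.** *The graphs of the covering models with at most $n$ arcs have a distance labeling with*
$$O\Big(n^{\gamma+1}\sum_g\Lambda(g)/g\Big)$$
*labels. The digraphs of the covering PCA models have one with $O(n^3)$ labels.*

*Proof.* We use the notation of Section 3. Let $g$ be the least power of two with $g\ge\omega$. Then $g\le2n$ and $g|Z|\le8n$.

Sort the distinct phases of the points $s_v$, the points $t_v$, and the points of $Z$. In this order, give each phase a positive integer *code* larger than the previous one. Choose the least possible integer, except that the phase of a point of $Z$ receives the least possible multiple of $g$. Comparing two codes is equivalent to comparing the two phases. Every code is at most $2n+g|Z|\le10n$.

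The label of $v$ consists of:

1. the number $g$, the bits $\sigma_v,\tau_v$, and a bit that says whether the model is proper;
2. the label of $(\omega,\ell(s_v)-1)$ in an optimal two-way labeling up to $g$;
3. the codes of $\varphi(s_v)$ and $\varphi(p_v)$, which are equal when the model is proper;
4. the code of $\varphi(z_v)$, which is a multiple of $g$.

For a fixed $g$, there are $O(\Lambda(g)\cdot n^\gamma\cdot n/g)$ possibilities. This gives the stated count.

Given the labels of $u$ and $v$, the decoder compares the levels of $s_u$ and $s_v$ using field 2, and breaks a tie using their phases. Since $h$ is strictly increasing, this tells it whether $u=v$ and, if not, which arc begins first. Say $s_u<s_v$.

The numbers $a$ and $b$ of Theorem 1 are those of the two-way labeling. So the decoder can compute $\vec d(u,v)$ if $a$ is reported, and $\vec d(v,u)$ if $b$ is reported. If $a$ is not reported, then $\vec d(u,v)\ge a\ge b+3>\vec d(v,u)$. If $b$ is not reported, then $\vec d(v,u)\ge b-1\ge a+2\ge\vec d(u,v)$. By Lemma 2, the least computed value is the distance in $G(\mathbf M)$.

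For $D(\mathbf M)$, store $\omega$ and $\ell(s_v)$ explicitly in field 2. Then both clockwise distances can be computed, and the number of labels is $O(\sum_g g^2\cdot n\cdot n/g)=O(n^3)$. ∎

**Theorem 3.** *The CA graphs with at most $n$ vertices have a distance labeling of length*
$$\tfrac72\log n-\tfrac16\sqrt{\log n}+O(1).$$
*The PCA graphs, and hence the UCA graphs, have one of length*
$$\tfrac52\log n-\tfrac16\sqrt{\log n}+O(1).$$
*The digraphs of the covering PCA models have one of length $3\log n+O(1)$.*

*Proof.* The last statement is part of Lemma 8. For the others, let $f(n)=n^{\gamma+3/2}2^{-\sqrt{\log n}/6}$. The bound on $\Lambda(g)/g$ given by Theorem 2 grows by a factor of at least $2^{1/3}$ when $g$ doubles. Hence Lemma 8 gives $O(f(n))$ labels for covering models.

Suppose that a connected graph has a model that is not covering. Close the gap in the circle with a path of $n$ new arcs, overlapping the old ones only slightly at its two ends. A proper model remains proper. Distances between old vertices do not change, because the new path is longer than all of them. Thus $O(f(2n))=O(f(n))$ labels suffice for all connected graphs.

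Finally, consider an arbitrary graph. At most $2n/g$ of its components have size in $(g/2,g]$. Number these components, label each with the scheme for at most $g$ vertices, and add $g$ and the number of the component to every label. The decoder returns $\infty$ for vertices of different components. The total number of labels is $O(\sum_g(n/g)f(g))=O(f(n))$. ∎

## 6 Lower bounds

We construct a random model in which a label must account for three things: the place of a vertex within a dense cluster, the position of that cluster, and a share of the length of the circle. Entropy allows us to add these three costs.

The construction has two parameters. We take $\gamma=2$ for CA models and $\gamma=1$ for UCA models. We take $\kappa=3$ for distances in $G(\mathbf M)$, and $\kappa=2$ for distances in $D(\mathbf M)$, where only $\gamma=1$ is considered. For large $n$, put
$$m=\lfloor n/1300\rfloor,\qquad k=\lceil\log n\rceil,\qquad N=\lfloor n/(18k)\rfloor,\qquad r=\lfloor N/k\rfloor.$$
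All the random choices below are uniform and independent.

The circle has length $c$, where $c/10\in60m+\langle m\rangle$. The model contains the *backbone* arcs $[i,i+1]$, $i\in\langle c\rangle$. The arc $[0,1]$ is the *root*.

For every $i\in\langle k\rangle$ and $p\in\{1,\dots,\kappa\}$ there is a *cluster* at a position $b_{ip}$, where $b_{ip}/10\in(20p-15)m+\langle m\rangle$. A cluster has $\gamma r$ arcs called *ticks* and $N$ arcs called *witnesses*. Each witness has a random *type* in $\{1,\dots,r\}^\gamma$. For a cluster at position $b$, these arcs are as follows.

- If $\gamma=1$, the ticks are $[b-1+j/r,\ b+j/r]$ for $1\le j\le r$. A witness of type $\theta$ is $[b+\theta/r,\ b+1+\theta/r]$. It meets the $j$-th tick exactly when $j\ge\theta$.
- If $\gamma=2$, the ticks are the points $b+j/(2r+1)$ for $1\le j\le2r$. A witness of type $(\theta,\theta')$ is the arc from tick $\theta$ to tick $r+\theta'$.

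There are at most $610m+3k(N+2r)\le n$ arcs. To make the extremes distinct, extend every arc clockwise by a tiny $\varepsilon$ and then shift it generically by less than $\varepsilon/2$. This preserves the intersection graph, and the model is unit when $\gamma=1$. We keep using the unperturbed coordinates. For $\gamma=1$, an edge $u\to v$ of $D(\mathbf M)$ is present if $v$ begins at clockwise distance in $(0,1]$ from the beginning of $u$, and is absent if that distance exceeds $1$.

Fix a distance labeling with $M$ labels, and apply it to this model. We use the following random variables.

- $Y$ is the label of the root, and $T$ is the list of the labels of all the ticks.
- $B_i=(b_{i1},\dots,b_{i\kappa})$, and $B$ is the list of all the $B_i$.
- For $i\in\langle k\rangle$ and $j\in\langle N\rangle$, $X_{ij}$ is the $\kappa$-tuple of labels of the $j$-th witnesses of the clusters $(i,1),\dots,(i,\kappa)$. The tuple of their types is $\Theta_{ij}$.

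**Lemma 9.** *For all $i$ and $j$:*

1. *$c$ is a function of $X_{ij}$;*
2. *$B_i$ is a function of $(X_{ij},Y,c)$;*
3. *$\Theta_{ij}$ is a function of $(X_{ij},T)$.*

*Proof.* By the *separation* of two points we mean their distance along the circle when $\kappa=3$, and their clockwise distance when $\kappa=2$. Suppose that the beginning points of two arcs have separation $x\ge2$. The distance between the arcs is at least $x$, since every arc has length at most $1$. It is at most $x+3$, by a path along the backbone.

A witness begins within one unit after the position of its cluster, and all positions and $c$ are multiples of $10$. Consider the distance between two witnesses counted in $X_{ij}$, or from the root to one of them. Rounding it to the nearest multiple of $10$ gives the separation of the corresponding positions, where the root has position $0$.

If $\kappa=2$, the two separations between $b_{i1}$ and $b_{i2}$ add up to $c$. If $\kappa=3$, the three positions cut the circle into parts shorter than $220m<c/2$, so their three separations add up to $c$. This proves 1.

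The separation from $0$ to $b_{ip}$ is $b_{ip}$ for $p\le2$, and $c-b_{ip}$ for $p=3$. This proves 2. Finally, the type of a witness is determined by the ticks of its cluster from which it is at distance $1$. This proves 3. ∎

**Theorem 4.** *For graphs with at most $n$ vertices, every distance labeling has length at least*

1. *$\frac{10}3\log n-4\log\log n-O(1)$ for CA graphs;*
2. *$\frac73\log n-2\log\log n-O(1)$ for UCA graphs, and hence for PCA graphs;*
3. *$\frac52\log n-2\log\log n-O(1)$ for the digraphs of covering UCA models.*

*Proof.* We may assume that $\log M\le4k$, as otherwise there is nothing to prove. Using the three parts of Lemma 9 in order,
$$\begin{aligned}\kappa\log M\ge H(X_{ij})&=H(c)+H(X_{ij}\mid c)\\&\ge H(c)+H(X_{ij}\mid c,Y)\\&=H(c)+H(B_i\mid c,Y)+H(X_{ij}\mid c,Y,B_i)\\&\ge H(c)+H(B_i\mid c,Y)+H(\Theta_{ij}\mid c,B,Y,T).\end{aligned}\tag{5}$$
We have $H(c)=\log m$. The positions are independent of $c$, so subadditivity gives
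$$\sum_iH(B_i\mid c,Y)\ge H(B\mid c)-H(Y)\ge k\kappa\log m-\log M.$$
The types are independent of $(c,B)$, and $(Y,T)$ consists of at most $1+6kr$ labels. In the same way,
$$\sum_{i,j}H(\Theta_{ij}\mid c,B,Y,T)\ge kN\kappa\gamma\log r-(1+6kr)\log M.$$
Averaging (5) over $i$ and $j$ yields
$$\kappa\log M\ge(\kappa+1)\log m+\kappa\gamma\log r-\frac{\log M}{k}-\frac{(1+6kr)\log M}{kN}.$$
The last two terms are $O(1)$, because $\log M\le4k$ and $kr\le N$. Since $m=\Theta(n)$ and $r=\Theta(n/\log^2n)$, we conclude that
$$\log M\ge\Big(\gamma+1+\frac1\kappa\Big)\log n-2\gamma\log\log n-O(1).$$
The three statements are the cases $(\gamma,\kappa)=(2,3)$, $(1,3)$, and $(1,2)$. ∎

## 7 Concluding remarks

We have shown that the optimal labels of CA graphs have length $(3+\delta)\log n$, up to lower-order terms, for a value $\delta$ between $\frac13$ and $\frac12$. For PCA and UCA graphs the same statement holds with $2+\delta$. Since the constants for interval and proper interval graphs are $3$ and $2$, closing the line into a circle has a cost in the leading term, and this cost is at most half of $\log n$.

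The remaining gap is the same as the gap between $n^{4/3}$ and $n^{3/2}$ for cycles. By Lemma 8, a bound $\Lambda(m)=O(m^{1+\delta})$ with $\delta<\frac12$ would immediately improve both rows of the table. Theorem 2 does not reach such a bound. It uses $2L$ lines of $\Theta(L)$ bits each to save $L/2$ bits, and this limits $L$ to $O(\sqrt{\log m})$. We leave open whether $\lambda(n)=n^{3/2-o(1)}$.

For the digraphs of covering PCA models, the optimal constant is between $\frac52$ and $3$. Theorems 3 and 4 already show that, for large $n$, any labeling that gives both directed distances is longer than an optimal labeling for $G(\mathbf M)$. Finally, we have considered only the length of the labels. The decoders of [2, 6] run in constant time, and it would be interesting to obtain this together with the bounds of Theorem 3.
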